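\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\par\noindent{\bf Proof:\/}}{\hfill$\square$\vskip .3cm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

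\begin{document}

\title{Convexity of multi-valued momentum maps\\ for unimodular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Benoist and Giacobbe, the multi-valued momentum map of a compact group acting on a closed symplectic manifold meets the Weyl chamber in the product of a convex polytope and a vector space. We show that the property of the group responsible for this is unimodularity. Let any connected Lie group act properly and symplectically, with compact quotient, on a connected manifold. If the group is unimodular, then every orbit in the momentum image meets a suitable chamber, the image intersects this chamber in a polytope times a vector space, and all fibers are connected. If it is not, the convexity statement fails for every such action. We also prove that the subtorus carrying the polytope does not depend on the symplectic form.
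\end{abstract}

\tableofcontents

\section{Introduction}

A symplectic action of a Lie group $G$ on a manifold $M$ attaches to each element of the Lie algebra a closed 1-form, its multi-valued Hamiltonian. Integrating these forms on the universal covering gives the momentum map $\mu:\wt M\to\g^*$.

Suppose that $G$ and $M$ are compact. If the Hamiltonians are exact, the image of $\mu$ meets a Weyl chamber in a convex polytope, by the theorems of M.F. Atiyah \cite{At}, V. Guillemin and S. Sternberg \cite{GS}, and F. Kirwan \cite{Ki}. Exactness was removed independently by Y. Benoist \cite{Be} and A. Giacobbe \cite{Gi}: the polytope is then multiplied by a vector space. Cylinder-valued versions, for closed groups of periods, can be found in \cite{BOR,HK}.

For noncompact groups the closest results concern special classes. A. Weinstein \cite{We} proved convexity for semisimple groups, assuming that $\mu$ is a proper map into the set of strongly elliptic elements. P.-E. Paradan \cite{Pa} showed that strong ellipticity follows if both the action and the momentum map are proper. A result of a different appearance is due to A. Lichnerowicz and A. Medina \cite{LM,Me}. A left invariant symplectic form on $G$ defines an affine structure, developed by $\mu$, which is complete exactly when $G$ is unimodular.

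Our setting is a proper symplectic action of an arbitrary connected Lie group $G$ on a connected manifold $M$, with $M/G$ compact. For compact $G$ this is the setting of \cite{Gi}. We assume nothing about the momentum map: it may be multi-valued with non-discrete periods, non-equivariant and non-proper. A maximal torus $T\subset G$ determines a chamber $\g^*_+$ in the space $(\g^*)^T$ of $T$-fixed covectors. The main result, Theorem \ref{main}, says that for unimodular $G$ every orbit in the image meets the chamber, that
$$
\mu(\wt M)\cap\g^*_+=\{\lambda\in(\g^*)^T:\ \lambda|_{\ft_e}\in P\}
$$
for an explicit subspace $\ft_e\subset\ft$ and a convex polytope $P\subset\ft_e^*$, and that the fibers of $\mu$ are connected. This covers all reductive, nilpotent and perfect groups, and all groups containing a lattice. We claim no novelty when $G$ is compact.

One would like to drop unimodularity too. Theorem \ref{converse} shows that this cannot be done for any action at all: if the convexity statement holds for a single action of $G$, then $G$ is unimodular. Both directions rest on one application of Stokes' theorem, which controls the momentum map of a nilpotent ideal.

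The last section extends the stability theorem of \cite{Gi} to unimodular groups, and to changes of the symplectic form that need not be small.

\section{Normalization}

From now on $G$ is a connected Lie group, $(M,\Omega)$ is a connected symplectic manifold, and the action is symplectic, proper and cocompact, that is, $M/G$ is compact. Thus invariant continuous functions attain their extrema, and invariant vector fields are complete. Unimodularity, $\det\Ad_g=1$, is assumed only where stated. Polytopes are compact and polyhedra are closed. Superscripts denote fixed points. We use the following classical results.

\begin{fact}\label{facts}
{\rm(a)} \cite{Ho} A maximal compact subgroup $K$ of $G$ is connected and contains a conjugate of every compact subgroup, and $G/K$ is a Euclidean space. Consequently the maximal tori of any Lie group are conjugate.

\noindent{\rm(b)} \cite{Pl,Ab} A proper action has compact stabilizers, slices, invariant metrics and invariant partitions of unity. There is a smooth equivariant map $M\to G/K$.

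\noindent{\rm(c)} \cite{Mo} The group $K$ normalizes a Levi subalgebra $\s$ of $\g$. A real linear algebraic group is a semidirect product $R\ltimes U$, with $U$ its unipotent radical and $R$ completely reducible. One can choose $R$ to contain any given completely reducible subgroup.

\noindent{\rm(d)} \cite{CG} A connected unipotent linear group is algebraic, and its orbits are closed and diffeomorphic to Euclidean spaces.
\end{fact}

Fix $K$ and $\s$ as above, a maximal torus $T\subset K$, and a closed Weyl chamber $\ft^*_+$ for $K$. Let $\fr$ be the radical of $\g$, let $S$ be the connected subgroup with Lie algebra $\s$, and put $L=SK$, with Lie algebra $\fl$. Every finite dimensional representation of $G$ is completely reducible under $L$: average an $S$-equivariant projection over $K$. In particular $L$ has a fixed point in every affine action of $G$.

Write $X_\xi$ for the fundamental vector field of $\xi\in\g$ and $\tau_\xi=\Omega(X_\xi,-)$ for its Hamiltonian. The momentum map is defined, up to a constant, by $d\langle\mu,\xi\rangle=\tau_\xi$. Since $\tau_{[\xi,\eta]}=d\,\Omega(X_\xi,X_\eta)$, the Hamiltonians of $[\g,\g]$ are exact, and there is a 2-cocycle $c$ on $\g$ such that
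\begin{equation}\label{cocycle}
\Omega(X_\xi,X_\eta)=c_\mu(\xi,\eta),\qquad\text{where }\ c_\lambda(\xi,\eta)=c(\xi,\eta)+\lambda([\xi,\eta]).
\end{equation}
The universal covering group $\wt G$ acts on $\wt M$. The map $\mu$ is equivariant for the affine action of $\wt G$ on $\g^*$ generated by $\eta\cdot\lambda=c_\lambda(-,\eta)$. Orbits in $\g^*$ always refer to this action.

If the Hamiltonians of a subspace $\fa\subset\g$ are exact, the restriction of $\mu$ to $\fa$ descends to a map $\mu_\fa:M\to\fa^*$. The image of $d_x\mu_\fa$ is the annihilator of $\fa\cap\g_x$. If $\fa$ is an ideal, $\mu_\fa$ is equivariant for an affine action of $G$ itself.

We normalize $\mu$ so that $K$ fixes the origin of $[\g,\g]^*$. Let $(\g^*)^T$ be the annihilator of $[\ft,\g]$. A covector belongs to it exactly when its restriction to $[\g,\g]$ is fixed by $T$.

\begin{defi}
The chamber of $G$ is
$$\g^*_+=\{\lambda\in(\g^*)^T:\ \lambda|_\ft\in\ft^*_+\}.$$
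We denote by $\ft_e$ the set of $\xi\in\ft$ such that $\tau_\xi$ is exact and has a zero.
\end{defi}

For compact $G$ these are the Weyl chamber and the space of elements of $\ft$ with exact Hamiltonian. Two normalizations of $\mu$ differ by an element of $(\g^*)^K$, and translation by such an element preserves the chamber. Our statements therefore do not depend on the choice, and we may require that all of $L$ fix the origin of $[\g,\g]^*$. Then
\begin{equation}\label{norm}
c(\fl,[\g,\g])=0,\qquad c(\s,\g)=0,
\end{equation}
the second equality following from the first by the cocycle identity.

For a torus $T_1\subset G$, let $G^{T_1}$ be the identity component of its centralizer.

\begin{lemma}\label{centralizer}
If $G$ is transitive on a manifold $O$, the orbits of $G^{T_1}$ in $O^{T_1}$ are the connected components of $O^{T_1}$. Moreover $G^{T_1}$ acts cocompactly on every component of $M^{T_1}$.
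\end{lemma}
\begin{proof}
At a point $o\in O^{T_1}$ the surjection $\g\to T_oO$ remains surjective on $T_1$-fixed vectors, so the orbits are open in $O^{T_1}$. The map $M\to G/K$ has compact fibers, because $M/G$ is compact. By the first assertion it sends a component of $M^{T_1}$ into a single orbit of $G^{T_1}$.
\end{proof}

\section{Momentum maps of ideals}

\subsection{Nilpotent ideals}

Let $\n$ be a nilpotent ideal of $\g$ whose Hamiltonians are exact. The main example is $\n=[\g,\fr]$, for which $\g/\n$ is reductive and $[\g,\g]=\s+\n$. Put
$$
\n_0=\{\xi\in\n:\ X_\xi\text{ has a zero}\}.
$$

\begin{lemma}\label{nzero}
The set $\n_0$ is the subspace of those $\xi\in\n$ for which $\langle\mu_\n,\xi\rangle$ is $G$-invariant. It is central in $\g$ and generates a relatively compact subgroup.
\end{lemma}
\begin{proof}
If $\xi\in\n\cap\g_x$, then $\ad\xi$ is nilpotent, and it is semisimple because $G_x$ is compact. So $\xi$ is central. By (\ref{cocycle}) each function $\Omega(X_\xi,X_\eta)$ is constant, and it vanishes at $x$. Hence $\langle\mu_\n,\xi\rangle$ is invariant. Conversely, an invariant function has a critical point. Finally, a basis of $\n_0$ generates commuting relatively compact subgroups.
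\end{proof}

We call {\it layer} an affine subspace $E\subset\n^*$ that meets $\mu_\n(M)$ and is a translate of the annihilator of $\n_0$. Layers are $G$-invariant.

As in the theory of affine crystallographic groups \cite{Au,GH}, it is useful to pass to the algebraic hull. Let $\overline G=R\ltimes U$ be the Zariski closure of the image of $G$ in $GL(\g)\times{\rm Aff}(\n^*)$, with $R$ containing the image of $L$.

\begin{lemma}\label{closed}
Every layer $E$ contains a point $\lambda_0$ fixed by $R$, hence by $L$. The orbit $G\lambda_0$ is closed.
\end{lemma}
\begin{proof}
The group $\overline G$ preserves $E$, and the fixed point exists by complete reducibility. The set $O=\overline G\lambda_0=U\lambda_0$ is closed and connected. The image of $\g$ is normalized by $\overline G$, so its sum with ${\rm Lie}\,R$ has the form ${\rm Lie}\,R\oplus\mathfrak u'$, with $\mathfrak u'$ an $R$-invariant subalgebra of ${\rm Lie}\,U$. The algebraic group $R\exp\mathfrak u'$ contains the image of $G$, so it equals $\overline G$. Therefore $G\lambda_0$ is open in $O$. The image of $G$ being normal in $\overline G$, all $G$-orbits in $O$ are open. Hence $G\lambda_0=O$.
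\end{proof}

\subsection{Brief digression on Stokes' theorem}

The next lemma says that a compact reduced space of positive volume does not bound. For compact groups this is the familiar cobordism invariance of reduced volumes \cite{GGK}. Here the reduced space need not exist, so we integrate before dividing.

\begin{lemma}\label{stokes}
Let a Lie group $A$, possibly disconnected, act properly and cocompactly on a manifold with boundary $X$. Let $\fb\subset{\rm Lie}\,A$ be an $\Ad(A)$-invariant ideal such that $A$ acts on ${\rm Lie}\,A/\fb$ with determinant one. Assume that:

\noindent$\bullet$ the algebra $\fb_*=\{\xi\in\fb:X_\xi(x)=0\}$ is independent of $x\in X$ and fixed pointwise by $\Ad(A)$;

\noindent$\bullet$ the quotient $TX/\fb$ of $TX$ by the fundamental fields of $\fb$ has rank $2k+1$ and an invariant orientation;

\noindent$\bullet$ $\sigma$ is a closed invariant 2-form with $\sigma(X_\xi,-)=0$ for all $\xi\in\fb$.

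\noindent If $\sigma^k\geq0$ on $T\partial X/\fb$, then $\sigma^k=0$ on $T\partial X/\fb$.
\end{lemma}
\begin{proof}
Orthogonal projection for an invariant metric gives a 1-form $\theta$ with values in $\fb/\fb_*$ such that $\theta(X_\xi)=\xi$ for $\xi\in\fb$, and $a^*\theta=\Ad_a\theta$. Let $\theta_1,\dots,\theta_m$ be its components, and put
$$\alpha=\theta_1\wedge\dots\wedge\theta_m\wedge\sigma^k.$$
Call horizontal the vectors in $\ker\theta$. For $\xi\in\fb$ the form $d\theta(X_\xi,-)=\ad\xi\circ\theta$ vanishes on horizontal vectors. So every term of $d\alpha$ has even horizontal degree. As $d\alpha$ is a top form and the horizontal rank is odd, $d\alpha=0$.

Orient $X$ by means of $\theta_1\wedge\dots\wedge\theta_m$ and the orientation of $TX/\fb$. An element $a$ multiplies $\alpha$ by $\det\Ad_a$, and the orientation by the sign of this number. Let $da$ be a right Haar measure. By properness and cocompactness there is a smooth compactly supported $\chi\geq0$ with $\int_A\chi(ax)\,da=1$ for all $x$. Inversion transforms $da$ into $|\det\Ad_a|^{-1}da$, so also
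$$\int_A\chi(a^{-1}x)\,|\det\Ad_a|^{-1}da=1.$$
Stokes' theorem and a change of variables give
\begin{align*}
\int_{\partial X}\chi\alpha&=\int_A\int_X(\chi\circ a)\,d\chi\wedge\alpha\ da\\
&=\int_X\chi\ d\Big(\int_A(\chi\circ a^{-1})\,|\det\Ad_a|^{-1}da\Big)\wedge\alpha=0.
\end{align*}
The first integrand does not change sign, and $\chi$ is positive somewhere on each orbit. The claim follows.
\end{proof}

\subsection{Flat orbits}\label{flatsection}

We will apply Lemma \ref{stokes} twice, to the following deformation. Let $Y\subset M$ be a closed invariant submanifold, mapped by $\mu_\n$ into a layer $E$, on which $\n\cap\g_y$ is a constant subspace $\n_*\subset\n_0$. Let $\lambda\in E$ be fixed by $K$. Composing $M\to G/K$ with $gK\mapsto g\lambda$ gives an equivariant map $F_\lambda:Y\to E$ with image $G\lambda$. Choose an equivariant 1-form $\theta$ on $Y$, with values in $\n/\n_*$, such that $\theta(X_\xi)=\xi$ for $\xi\in\n$. Since $\mu_\n-F_\lambda$ annihilates $\n_0$, the 1-form $\beta=\langle\mu_\n-F_\lambda,\theta\rangle$ is well defined and invariant. On $Y\times[0,1]$ set
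$$
\sigma=\Omega+d(t\beta),\qquad\Psi_\lambda=(1-t)\mu_\n+tF_\lambda.
$$
The form $\sigma$ is closed and invariant, $\Psi_\lambda$ is an equivariant map to $E$, and Cartan's formula gives
\begin{equation}\label{deform}
\sigma(X_\xi,-)=d\langle\Psi_\lambda,\xi\rangle\qquad(\xi\in\n).
\end{equation}

\begin{prop}\label{flat}
If $G$ is unimodular, it acts transitively on every layer.
\end{prop}
\begin{proof}
Let $E$ be a layer. Choose $y_0\in\mu_\n^{-1}(E)$ such that $\n_*=\n\cap\g_{y_0}$ has maximal dimension. Let $M_1$ be the component through $y_0$ of the common zero set of $\n_*$. By Lemma \ref{nzero} it is a component of the fixed set of a central torus, so it is a closed invariant symplectic submanifold.

On $Y=M_1\cap\mu_\n^{-1}(E)$ we have $\n\cap\g_y=\n_*$, by maximality. The map $\mu_{\n_*}$ is constant on $M_1$, and at points of $Y$ the differential of $\mu_\n|_{M_1}$ is onto the annihilator of $\n_*$. Hence $Y$ is a submanifold, and $T_yY$ is the symplectic orthogonal in $T_yM_1$ of the isotropic space $\n_0\cdot y$. Thus $\Omega$ is nondegenerate on $TY/\n_0$, and orients this bundle. Let $2k$ be its rank.

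Take $\lambda=\lambda_0$ from Lemma \ref{closed}. By (\ref{deform}) and unimodularity, Lemma \ref{stokes} applies to $X=Y\times[0,1]$, $A=G$ and $\fb=\n_0$. We orient so that $\sigma^k>0$ at $t=0$. Then $\sigma^k$ cannot vanish identically at $t=1$. So at some point $y$ the kernel of $\sigma|_{Y\times\{1\}}$ is exactly $\n_0\cdot y$. By (\ref{deform}), $d_y\langle F_{\lambda_0},\xi\rangle\neq0$ for all $\xi\in\n\setminus\n_0$, which means that $F_{\lambda_0}:Y\to E$ is a submersion at $y$. The closed orbit $G\lambda_0$ is therefore open in $E$, and equals $E$.
\end{proof}

\subsection{Semisimple ideals}

The following is the analogue of Paradan's result \cite{Pa}, with cocompactness in place of properness of the momentum map.

\begin{prop}\label{elliptic}
Suppose that $\s$ is an ideal of $\g$. Identify $\s^*$ with $\s$ by the Killing form $\kappa$, and let $\nu:M\to\s$ be the equivariant momentum map. For every $x\in M$ there is exactly one Cartan decomposition $\s=\fk_\s\oplus\p$ with $\nu(x)\in\fk_\s$, and $\ad\nu(x)$ is invertible on $\p$.
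\end{prop}
\begin{proof}
As $G_x$ is compact, the elements of $\s_x=\s\cap\g_x$ have imaginary spectrum and $\kappa$ is negative definite on $\s_x$. This algebra commutes with $\nu(x)$, and the image of $d_x\nu$ is $\s_x^\perp$. Write $\zeta=\nu(x)=\zeta_e+\zeta_h+\zeta_n$ for the decomposition into elliptic, hyperbolic and nilpotent parts. If $\varphi$ is holomorphic near the spectrum of $\ad\zeta$, the function $f(\eta)={\rm Re}\tr\varphi(\ad\eta)$ is smooth near $\zeta$, and
$$d_\zeta f(\eta)={\rm Re}\tr\big(\varphi'(\ad\zeta)\ad\eta\big).$$
If $f\circ\nu$ has a local maximum at $x$, the $\kappa$-gradient of $f$ at $\zeta$ lies in $\s_x$.

The largest real part of an eigenvalue of $\ad\nu$ is a continuous invariant function. Let its maximum $\rho$ be attained at $x$, by an eigenvalue $z$ of multiplicity $m$. Take $\varphi(w)=w$ near $z$ and $\varphi=0$ near the other eigenvalues. Then $f\circ\nu$ has a local maximum at $x$, and the gradient $\xi\in\s_x$ satisfies $\kappa(\xi,\zeta_h)=m\rho$. But $\ad\xi$ and $\ad\zeta_h$ commute, and their spectra are imaginary and real respectively. So the real number $\kappa(\xi,\zeta_h)$ is zero, and $\rho=0$. Since $\tr\ad\nu=0$, the spectrum of $\ad\nu$ is imaginary everywhere.

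Now let $x$ be arbitrary, and take $\varphi(w)=(w-z)^2$ near each eigenvalue $z$ of $\ad\zeta$. By what we just proved $f\circ\nu\leq0$ near $x$, with equality at $x$. The gradient $2\zeta_n$ lies in $\s_x$, so it vanishes. Thus $\zeta$ is elliptic, it is a critical point of $f$, and the Hessian of $f$ is nonpositive on $\s_x^\perp$. If $\eta$ commutes with $\zeta$, then $f(\zeta+t\eta)=t^2\kappa(\eta,\eta)$ for small $t$. Hence $\kappa\leq0$ on the centralizer $\s^\zeta=\s_x\oplus(\s^\zeta\cap\s_x^\perp)$.

Choose a Cartan decomposition with $\zeta\in\fk_\s$. Since $\kappa$ is positive definite on $\p$, we get $\s^\zeta\cap\p=0$. So $\zeta$ has only one zero on the symmetric space $\exp\p$, which is the uniqueness assertion (see \cite[Proposition 2.1]{We}).
\end{proof}

\section{Convexity for unimodular group action}

In this section $G$ is unimodular and $\n=[\g,\fr]$.

\subsection{Preliminaries and notations}

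We first construct a symplectic cross-section whose symmetry group normalizes $K$. The second half of the construction is the one used by Weinstein \cite{We}. Recall that if the Hamiltonians of a subspace $\m$ are exact, and the form (\ref{cocycle}) is nondegenerate on $\m$ along $\mu_\m^{-1}(0)$, then this set is a symplectic submanifold with normal space $\m\cdot x$.

Put $\m_1=[\fl,\fr]\subset\n$ and $\g'=\s\oplus\fr^L$. Complete reducibility gives
$$\g=\g'\oplus\m_1,\qquad\n=\n^L\oplus\m_1.$$
The solvable ideal $\fl\cap\fr$ of the reductive algebra $\fl$ is central in $\fl$. So $\fl=\s\oplus(\fl\cap\fr)$ is an ideal of $\g'$, and $\fl\cap\fr$ is central in $\g'$. Choose a $K$-invariant Cartan decomposition $\s=\fk_\s\oplus\p$, and define
$$
\fk'=[\fk_\s,\fk_\s],\qquad\q={\rm center}(\fk_\s)\oplus\fr^L,\qquad\h=\fk'\oplus\q,\qquad\m=\p\oplus\m_1.
$$
Then $\g=\h\oplus\m$, $[\h,\m]\subset\m\subset[\g,\g]$ and $\fk\subset\h$. We identify $\h^*$ with the annihilator of $\m$. Let $G'$, $K'$, $Q$, $H$ be the connected subgroups with Lie algebras $\g'$, $\fk'$, $\q$, $\h$.

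\begin{prop}\label{section}
The group $H$ is closed, $N=\mu_\m^{-1}(0)$ is an $H$-invariant symplectic submanifold, and $G\times_HN\to M$ is a diffeomorphism. Moreover, for every layer $E$ and every $\lambda\in E^L$,
\begin{equation}\label{radical}
\{\xi\in\n^L:\ c_\lambda(\xi,\fr^L)=0\}=\n_0.
\end{equation}
\end{prop}
\begin{proof}
The set $E^L$ is nonempty and consists of the points of $E$ that vanish on $\m_1$. For $\lambda\in E^L$ the map $\eta\mapsto\eta\cdot\lambda$, from $\g$ to
$$(\n/\n_0)^*=(\n^L/\n_0)^*\oplus\m_1^*,$$
is $L$-equivariant, and it is onto by Proposition \ref{flat}. It kills $\s$, and sends $\fr^L$ to the first summand and $\m_1$ to the second. So $\fr^L$ maps onto the first summand. This gives (\ref{radical}), and shows that $G'$ is transitive on $E^L$. Also $\m_1\to\m_1^*$ is bijective, so $c_\lambda$ is nondegenerate on $\m_1$ and $\g_\lambda\subset\g'$.

The stabilizer $G_\lambda$ is connected, because $G/G_\lambda=E$ is simply connected. Hence $G_\lambda\subset G'$, and $G'=\{g:g\lambda\in E^L\}$ is closed. It follows that $M'=\mu_{\m_1}^{-1}(0)$ is a symplectic submanifold that meets every orbit, and that $x,gx\in M'$ implies $g\in G'$. So $G\times_{G'}M'\to M$ is a bijective local diffeomorphism.

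The action of $G'$ on $M'$ is proper and cocompact, and $\s$ is an ideal of $\g'$. The stabilizer of $\fk_\s$ in $G'$ is closed, has Lie algebra $\h$, and is connected since the quotient is the symmetric space of $\s$. So it is $H$. Apply Proposition \ref{elliptic} to the components of $M'$. It shows that $N=\{x\in M':\nu(x)\in\fk_\s\}$ meets every $G'$-orbit, that $x,gx\in N$ implies $g\in H$, and that the form $\kappa(\nu(x),[\xi,\eta])$ is nondegenerate on $\p$ for $x\in N$. As before, $N$ is symplectic and $M'=G'\times_HN$.
\end{proof}

The group $K$ is maximal compact in $H$ as well as in $G$, so $G/H$ is contractible and $N\subset M$ is a homotopy equivalence. In particular $N$ is connected, and its preimage $\wt N=\mu^{-1}(\h^*)$ is its universal covering. The compact group $K'$ is normal in $H=QK'$, so it lies in $K$. Thus $\fk=\fk'\oplus(\fk\cap\q)$, and $\fk\cap\q\subset\fl\cap\q$ is central in $\h$. Consequently $\fk$ commutes with $\q$, and $K$ is normal in $H$. Hence $K$ contains the stabilizer $G_y=H_y$ of every $y\in N$.

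Let $K_0$ be generated by $K'$ and the identity components of these stabilizers. It is compact, being the preimage of a subtorus of $K/K'$. Put $\ft_0=\ft\cap\fk_0$. The zero set of an element of $\n_0$ is $G$-invariant and so meets $N$. Therefore $\n_0\subset\ft_0$. We also have
\begin{equation}\label{kzero}
c(\fk_0,\g)=0.
\end{equation}
Indeed $\g=\q+[\g,\g]$, so by (\ref{norm}) it suffices to consider $\xi\in\g_y$ with $y\in N$, and $\eta\in\q$. These commute, and $c(\xi,\eta)=\Omega_y(X_\xi,X_\eta)=0$.

\subsection{Local and global convexity}

A continuous map $\psi$ to a Euclidean space is {\it locally convex} if every point has an open neighborhood $\mathcal U$ for which there is a convex polyhedron $C\supset\psi(\mathcal U)$ such that $\psi:\mathcal U\to C$ is open and has connected fibers. We call $(\mathcal U,C)$ a chart.

\begin{fact}\label{local}
{\rm(Sjamaar \cite[Theorem 6.5]{Sj}, Knop \cite[Theorems 2.2 and 5.1]{Kn})} Let a compact connected group act on any symplectic manifold with an equivariant momentum map. The composition of this map with the projection along coadjoint orbits to the Weyl chamber is locally convex.
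\end{fact}

We pass from local to global by the method of Condevaux, Dazord and Molino \cite{CDM}, developed in \cite{HNP,Be,BOR}. Since our map is not proper, we give the argument.

\begin{lemma}\label{global}
Let a group $\Lambda$ act by isometries on a connected Riemannian manifold $X$, so that the translates of some compact set cover $X$. Let $\psi:X\to V$ be locally convex, and suppose that $\psi\circ\gamma-\psi$ is a constant $v_\gamma$ for each $\gamma\in\Lambda$. Then $\psi$ has connected fibers, and $\psi(X)$ is the preimage of a convex polytope in $V/{\rm span}\{v_\gamma\}$.
\end{lemma}
\begin{proof}
We use repeatedly that, under an open surjection with connected fibers, preimages of connected sets are connected. By compactness modulo $\Lambda$ there are $\ve,\delta>0$ with the following property. Each $x\in X$ has a chart $(\mathcal U,C)$ such that, for all $y$ in the ball $B(x,\ve)$,
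$$
B(y,\ve)\subset\mathcal U,\qquad\psi(B(y,\ve))\supset C\cap B(\psi(y),2\delta).
$$
Call {\it leaf} a connected component of a fiber of $\psi$. Call {\it slab} a component $W$ of $\psi^{-1}(B)$, where $B\subset V$ is an open ball of radius $\delta$.

Let $x\in W$, with chart $(\mathcal U,C)$. For $y\in W\cap B(x,\ve)$, the leaves over $B$ that meet $B(y,\ve)$ are exactly those that meet $\mathcal U$, and there is one over each point of $C\cap B$. This family of leaves is thus locally constant in $y$, hence the same for all $y\in W$. It contains every leaf of $W$. Conversely its leaves lie in $W$, because $\mathcal U\cap\psi^{-1}(B)$ is connected. So $\psi:W\to C\cap B$ is an open surjection with connected fibers.

For leaves $\ell,\ell'$, let $d(\ell,\ell')$ be the infimum of $\sum|\psi(\ell_{j+1})-\psi(\ell_j)|$ over finite chains from $\ell$ to $\ell'$ in which consecutive leaves share a slab. It is finite since $X$ is connected. Inside a slab the preimage of a segment is connected. Hence a chain of length less than $\delta$ that starts at $\ell$ stays in the slab through $\ell$ over $B(\psi(\ell),\delta)$. So the leaves of this slab form the $d$-ball of radius $\delta$ about $\ell$, and $\psi$ maps this ball isometrically onto a set $C\cap B$.

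The leaves therefore form a complete, locally compact length space. By the Hopf--Rinow theorem any two are joined by a shortest path. Its image in $V$ is locally straight, so it is a segment of the same length. Thus $\psi$ embeds the space of leaves isometrically in $V$. The fibers are connected, and the image is closed, convex and locally polyhedral. Being convex and invariant under the translations $\pm v_\gamma$, it is invariant under their span. Modulo this span it is compact, hence a polytope.
\end{proof}

\begin{prop}\label{onN}
The set $\ft_e$ is a subspace of $\ft_0$. The map $\mu_0=\mu|_{\fk_0}:\wt N\to\fk_0^*$ has connected fibers. Its image meets the Weyl chamber of $K_0$ in $\{\lambda\in\ft_0^*:\lambda|_{\ft_e}\in P\}$, for a convex polytope $P\subset\ft_e^*$.
\end{prop}
\begin{proof}
Circles having a fixed point in $N$ generate a subgroup of finite index in $\pi_1(K_0)$. So $\pi_1(K_0)$ has finite image in $\pi_1(N)$, and a finite covering of $K_0$ acts on $\wt N$. By (\ref{kzero}), $\mu_0$ is equivariant for the linear coadjoint action of $\wt H$ on $\fk_0^*$, in which $\q$ acts trivially. Let $\psi:\wt N\to\ft_0^*$ be its projection to the Weyl chamber. It is locally convex by Fact \ref{local}, and invariant under $\wt H$. Deck transformations translate it by the periods of the Hamiltonians, since these periods vanish on $\fk'$.

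Apply Lemma \ref{global}, with a metric lifted from an $H$-invariant one and $\Lambda$ generated by $\wt H$ and the deck transformations. The fibers of $\psi$ are connected. Each is a bundle over a simply connected coadjoint orbit of $K_0$, so the fibers of $\mu_0$ are connected too.

It remains to see that $\ft_e$ is the annihilator of the periods in $\ft_0$. Let $\xi\in\ft$ have an exact Hamiltonian $\tau_\xi=df$. We must show that $\xi\in\ft_0$ if and only if $\xi\in\ft_e$. For $\eta\in\q$ the function $\Omega(X_\xi,X_\eta)$ is the constant $c(\xi,\eta)$, which vanishes under either assumption. Then $f|_N$ is $Q$-invariant, and it attains a maximum at some $y$ because $H=QK'$. The field $X_\xi$ is tangent to the symplectic submanifold $N$, so it vanishes at $y$. Hence $\xi$ belongs to both $\ft_0$ and $\ft_e$.
\end{proof}

\begin{prop}\label{bundle}
The set $\mu(\wt N)$ is the full preimage of $\mu_0(\wt N)$ in $\h^*$, and $\mu|_{\wt N}$ has connected fibers.
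\end{prop}
\begin{proof}
Let $V\subset\h^*$ be the annihilator of $\fk_0+[\h,\h]$. An element $v\in V$ defines an invariant 1-form on each $H/H_y$, $y\in N$. Pull these forms back to tubes about the orbits and glue them with an invariant partition of unity. We obtain an invariant 1-form $\theta_v$ on $N$ with $\theta_v(X_\xi)=v(\xi)$ for $\xi\in\h$. The vector field $Z_v$ defined by $\Omega(-,Z_v)=\theta_v$ is invariant, hence complete, and $d\mu(Z_v)=v$.

Fix $a\in\mu_0(\wt N)$, and let $A\subset\h^*$ be the affine space of covectors that restrict to $a$. The flows of the fields $Z_v$, $v\in V$, and $X_\eta$, $\eta\in\q$, preserve $\mu_0^{-1}(a)$. They cover the flows on $A$ of the fields $v$ and $\eta\cdot\lambda$.

The latter fields span the tangent space of $A$ at each $\lambda$. Indeed, suppose that they all annihilate $\xi\in\h$. Then $\xi\in\fk_0+[\q,\q]$, so $\xi=\xi_0+\xi_1$ with $\xi_0\in\fk_0$ and $\xi_1\in\n^L$. Also $c_\lambda(\xi_1,\q)=0$, by (\ref{kzero}). Since $\n_0\subset\fk_0$, the restriction $\lambda|_\n$ lies in $E^L$ for a layer $E$. Now (\ref{radical}) gives $\xi_1\in\n_0$, so $\xi\in\fk_0$.

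Compositions of these flows therefore trivialize $\mu:\mu_0^{-1}(a)\to A$ near each point of $A$. The base is contractible, and the total space is nonempty and connected by Proposition \ref{onN}. So this map is onto and has connected fibers.
\end{proof}

\subsection{Convexity in the Weyl chamber}

\begin{thm}\label{main}
Let a connected unimodular Lie group $G$ act properly and symplectically on a connected manifold $M$, with compact quotient. Then:

\noindent{\rm(a)} every orbit in $\mu(\wt M)$ meets the chamber $\g^*_+$;

\noindent{\rm(b)} there is a convex polytope $P\subset\ft_e^*$ such that
$$
\mu(\wt M)\cap\g^*_+=\{\lambda\in(\g^*)^T:\ \lambda|_{\ft_e}\in P\}\ \simeq\ P\times(\g^T/\ft_e)^*;
$$

\noindent{\rm(c)} the fibers of $\mu$ are connected.

\noindent The same holds on every connected covering of $M$ on which $\mu$ is one-valued.
\end{thm}
\begin{proof}
Every orbit in the image meets $\mu(\wt N)\subset\fk'^*\oplus\q^*$. The torus $T$ centralizes $\q$, and $K'$ moves the first component into its Weyl chamber. This proves (a). Since $\wt N=\mu^{-1}(\h^*)$, equivariance and Proposition \ref{bundle} give (c).

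By Propositions \ref{onN} and \ref{bundle}, the two sides of (b) have the same intersection with $\h^*$. Let $Z\subset\wt G$ be the connected subgroup with Lie algebra $\g^T$. It preserves $(\g^*)^T$, since it commutes with $T$ on $[\g,\g]^*$. By (\ref{kzero}) it does not change restrictions to $\ft_0$. So both sides of (b) are $Z$-invariant. It suffices to move any element $\lambda$ of either side into $\h^*$ by means of $Z$.

We first show that $(\g^*)^T$ annihilates $\p$. The norm of $\mu_{\fk_\s}$ is $H$-invariant, hence bounded on $N$. By Proposition \ref{bundle} this forces $\fk_\s\subset\fk_0$. So $\fk_\s$ is an ideal of $\fk$, and $\ft$ contains a conjugate of $\nu(y)$ for $y\in N$. By Proposition \ref{elliptic}, $\p=[\ft,\p]$.

Now $\lambda|_{\n_0}\in\mu_{\n_0}(M)$, because $\n_0\subset\ft_0$. So $\lambda|_\n\in E^T$ for a layer $E$. By Proposition \ref{flat} and Lemma \ref{centralizer}, $Z$ is transitive on the affine space $E^T$, which contains $E^L$. Hence some $z\lambda$, $z\in Z$, vanishes on $\m_1$. It also vanishes on $\p$, so it lies in $\h^*$. This proves (b).

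Passing to an intermediate covering preserves the image and replaces the fibers by continuous images of them.
\end{proof}

A connected nilpotent group is unimodular and its maximal torus is central, so $\g^*_+=\g^*$. The torus theorem of \cite{Gi} therefore extends in its original form.

\begin{cor}
If $G$ is nilpotent, the whole image of $\mu$ is the product of a convex polytope and a vector space.
\end{cor}

For an example, let $X$ generate a circle action with Hamiltonian function $f$ on a closed connected manifold $(M_0,\Omega_0)$. Give $M_0\times\R^2\times T^2$ the form
$$\Omega_0+d(fa\,db)+da\wedge ds_1+db\wedge ds_2.$$
The fields $X$, $\partial_a+bX$, $\partial_b$ generate a proper cocompact action of the Heisenberg group with compact center. Here $\mu=(f,\ s_1+bf,\ s_2-af)$, with image $f(M_0)\times\R^2$. The map $\mu$ is neither one-valued nor proper. If $f$ is nonconstant and has a zero, the image contains orbits of different dimensions.

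\section{Non unimodular group action}

The identity component of the affine group of the line, acting on itself, has an open half-plane as momentum image. We show that some such failure always occurs in the absence of unimodularity. The reason is that small closed orbits cannot be attained.

\begin{lemma}\label{missed}
Let $\n$ be a nilpotent ideal with exact Hamiltonians and $\g/\n$ reductive. Assume that $\n_0$ acts trivially, so that $\mu_\n$ is a submersion of $M$ into a single layer $E$. Let $\lambda_0\in\mu_\n(M)$ be a $T$-fixed point whose orbit $O$ is closed and whose stabilizer $G_1$ satisfies $\g_1+\n\supset[\g,\g]$. Then $E^T\subset O$.
\end{lemma}
\begin{proof}
Put $Y=\mu_\n^{-1}(\lambda_0)$ and $\n_1=\n\cap\g_1$, the kernel of $c_{\lambda_0}$ on $\n$. The set $\mu_\n^{-1}(O)=G\times_{G_1}Y$ is closed, so $G_1$ acts cocompactly on $Y$. The space $T_yY$ is the symplectic orthogonal of $\n\cdot y$, so $\Omega$ is nondegenerate on $TY/\n_1$. We argue by induction on $\dim G$.

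\smallskip
{\it First case: $\g/\n$ is abelian.} We prove that $O=E$. Let $D$ be the closure of the subgroup generated by $\exp\n$. Write $G/D=\R^a\times T^b$, and let $G_*$ be the preimage of $\R^a$. As $G$ is solvable, $K=T$. The map $\pi_1(T)=\pi_1(G)\to\pi_1(T^b)$ is onto, so $G=G_*T$. Hence $G_*$ acts cocompactly on $M$, and $G_*\lambda_0=O$. Compact subgroups of $G_*$ lie in $D$, which acts unipotently on $E$, so they act trivially on $E$. Replacing $G$ by $G_*$, we may assume that $K$ fixes $E$ pointwise. The deformation of Subsection \ref{flatsection} is then defined on $M\times[0,1]$ for every $\lambda\in E$.

Suppose that $O\neq E$, so that $O$ has measure zero. The map $(x,t,\lambda)\mapsto\Psi_\lambda(x,t)$ is a submersion: vary $\lambda$ if $t>0$, and $x$ if $t=0$. By Sard's theorem there is $\lambda\notin O$ such that $\Psi_\lambda$ is transverse to $O$. By equivariance $\lambda_0$ is then a regular value of $\Psi_\lambda$. It is not attained at $t=1$, where the image is $G\lambda$. So $X=\Psi_\lambda^{-1}(\lambda_0)$ is a manifold with boundary $Y\times\{0\}$, on which $G_1$ acts properly and cocompactly.

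We check the hypotheses of Lemma \ref{stokes} for $A=G_1$ and $\fb=\n_1$. The action on $\g_1/\n_1\subset\g/\n$ is trivial, $\fb_*=\n_0$, and $\sigma(X_\xi,-)$ vanishes on $X$ by (\ref{deform}). The normal bundle of $X$ is $(\n/\n_0)^*$, so there is a canonical isomorphism
$$
\det(TX/\n_1)\simeq\det T(M\times[0,1])\otimes\det(\n/\n_1).
$$
The forms $\Omega$, $dt$ and $c_{\lambda_0}$ give the right side an invariant orientation.

The induced orientation of $TY/\n_1$ agrees with the symplectic one up to a sign that is the same at all points of $Y$. Indeed, for $y,y'\in Y$ the map $X_\xi(y)\mapsto X_\xi(y')$, $\xi\in\n$, is a bijection preserving $\Omega$. By Witt's theorem it extends to a symplectic isomorphism $T_yM\to T_{y'}M$, which respects both orientations. So we may assume $\sigma^k>0$ on the nonempty boundary, contradicting Lemma \ref{stokes}.

\smallskip
{\it Second case: $\overline\s=[\g/\n,\g/\n]$ is not zero.} Let $\fd=\g_1\cap([\g,\g]+\n)$, so that $\fd/\n_1=\overline\s$. The map $\mu_\fd$ sends $Y$ equivariantly to the affine space of covectors on $\fd$ that agree with $\lambda_0$ on $\n_1$. On this space $\n_1$ acts trivially, since $c_{\lambda_0}(\g_1,\n)=0$. The semisimple algebra $\overline\s$ acts on it with coadjoint linear part, so it has a unique fixed point, which $G_1$ must fix. Taking this point as origin, we get a $G_1$-equivariant map $\nu:Y\to\overline\s^*$.

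The Killing square of $\nu$ is invariant, so it attains its maximum and its minimum. A nondegenerate quadratic form cannot attain both on a nonempty open set. Hence $\nu$ fails to be a submersion at some $y$, and there is $\xi\in\fd\setminus\n_1$ such that $\tau_\xi$ vanishes on $T_yY$. This means that $X_\xi(y)\in\n\cdot y$. So $\g_y$ contains an element of $\xi+\n$, which is not central in $\g$. It generates a torus $T_1\subset G_y\subset G_1$. Since $T$ is a maximal torus of $G_1$, we may move $y$ by $G_1$ so that $T_1\subset T$.

The group $G^{T_1}$ has smaller dimension than $G$, and has $T$ as a maximal torus. By Lemma \ref{centralizer} it acts cocompactly on the component of $M^{T_1}$ through $y$, a closed symplectic submanifold. The ideal $\n^{T_1}$ has reductive quotient $(\g/\n)^{T_1}$ and the same subspace $\n_0$. Restriction identifies $E^{T_1}$ with its layer. The orbit $G^{T_1}\lambda_0$ is a component of $O^{T_1}$, so it is closed. Finally $\g_1^{T_1}+\n^{T_1}=(\g_1+\n)^{T_1}$ contains $[\g^{T_1},\g^{T_1}]$. The induction hypothesis gives $E^T\subset G^{T_1}\lambda_0\subset O$.
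\end{proof}

\begin{thm}\label{converse}
Let a connected Lie group $G$ act properly and symplectically on a nonempty connected manifold $M$, with compact quotient. The following are equivalent:

\noindent{\rm(i)} $G$ is unimodular;

\noindent{\rm(ii)} every orbit in $\mu(\wt M)$ meets $\g^*_+$, and $\mu(\wt M)\cap\g^*_+$ is a convex polyhedron.
\end{thm}
\begin{proof}
By Theorem \ref{main}, (i) implies (ii). Assume (ii), and let $\n=[\g,\fr]$. Choose $\xi\in\n_0$ whose one-parameter subgroup is dense in the closure of $\exp\n_0$. Let $E$ be the layer through the image of a maximum point of $\langle\mu_\n,\xi\rangle$. Every point of $\mu_\n^{-1}(E)$ is such a maximum point, and so is fixed by $\n_0$. Thus $\mu_\n^{-1}(E)$ is a union of components of the fixed set of $\n_0$. Each of them is a closed invariant symplectic submanifold on which $\mu_\n$ is a submersion to $E$. In particular $I=\mu_\n(M)\cap E$ is open in $E$. By (ii), $I=G\cdot I^T$.

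We claim that $I^T$ is closed. Let $\mu_\n(x)\in I^T$. By (ii), $\mu_{[\g,\g]}(x)$ is fixed by a conjugate $T'$ of $T$. Both $T$ and $T'$ are maximal tori in the stabilizer of $\mu_\n(x)$. Moving $x$ by this stabilizer, we may assume that $T'=T$. An element of the Weyl group of $K$ then moves $\mu_{[\g,\g]}(x)$ into the restriction of the chamber. So $I^T$ is the intersection of $E$ with the union of the Weyl translates of the restriction to $\n$ of $\mu(\wt M)\cap\g^*_+$. This is a finite union of polyhedra, which proves the claim.

Being nonempty, open and closed in $E^T$, the set $I^T$ equals $E^T$. So the point $\lambda_0$ of Lemma \ref{closed} is attained on some component of $\mu_\n^{-1}(E)$. Its stabilizer algebra $\g_1$ contains $\s$, so Lemma \ref{missed} applies to that component and gives $E^T\subset G\lambda_0$. Hence $I=G\lambda_0$ is both open and closed, and $G\lambda_0=E$.

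It follows that $c_{\lambda_0}$ is a perfect pairing between $\n/\n_0$ and $\g/\g_1$. The group $G$ acts trivially on $\n_0$ and on $\g/[\g,\g]$, acts with determinant one on $\g/\n$, and satisfies $c_{g\lambda}(g\xi,g\eta)=c_\lambda(\xi,\eta)$ for $\lambda\in\n^*$, $\xi\in\n$, $\eta\in\g$. These properties are algebraic, so they hold for $\overline G=R\ltimes U$. In particular $R$ preserves the pairing, and its determinant on $\g$ is the inverse of its determinant on $\g/\g_1$. The submodule $\n/(\n\cap\g_1)$ of $\g/\g_1$ carries the invariant symplectic form $c_{\lambda_0}$. The quotient $\g/(\g_1+\n)$ is a trivial module. So $R$ acts on $\g$ with determinant one. The same is true of the unipotent group $U$, and therefore of $G$.
\end{proof}

\begin{cor}
If $G$ has no nontrivial compact subgroup, then $\mu$ is onto $\g^*$ if and only if $G$ is unimodular.
\end{cor}

For $M=G$ the map $\mu$ is a local diffeomorphism. Together with Theorem \ref{main}(c), the corollary then recovers the criterion of Lichnerowicz and Medina for these groups.

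Neither properness nor cocompactness can be omitted from Theorem \ref{main}. If $f$ is the height function on the sphere, $(f,f^2)$ generates a non-proper action of $\R^2$ whose image is an arc of a parabola. Any connected open set $B\subset\R^2$ is the momentum image of $T^2\times B$. We do not treat groups with infinitely many components. For them the statement would contain the Markus completeness conjecture for closed integral affine manifolds $B$, as one sees from the action of $T^n\rtimes\pi_1(B)$ on $T^n\times\wt B$.

\section{Stability}

Giacobbe \cite{Gi} proved, for a torus acting on a closed manifold, that $\ft_e$ is rational and is unchanged by small invariant perturbations of $\Omega$. In that setting smallness is unnecessary, because Hamiltonian actions are characterized by equivariant formality \cite{AHP,HK}. The same conclusions hold in ours.

\begin{thm}
Under the hypotheses of Theorem \ref{main}, $\ft_e$ is the Lie algebra of a subtorus of $T$, and it is the same for all $G$-invariant symplectic forms on $M$.
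\end{thm}
\begin{proof}
Let $\xi\in\ft_e$, write $\tau_\xi=df$, and let $T_\xi$ be the closure of $\exp\R\xi$. We saw in Proposition \ref{onN} that $f|_N$ is $Q$-invariant, so it attains its minimum on a nonempty set $F\subset N$. Near a critical point there are equivariant Darboux coordinates on a polydisc in which $f={\rm const}+\sum a_j|z_j|^2$ \cite{GS}. Hence $f|_N$ is locally convex.

Apply Lemma \ref{global} to the lift of $f$ to $\wt N$, with $\Lambda$ the group of all lifts of elements of $Q$. The preimage of $F$ in $\wt N$ is connected. So $F$ is a connected submanifold fixed by $T_\xi$, and $\pi_1(F)\to\pi_1(N)=\pi_1(M)$ is onto.

Let $\Omega'$ be any invariant symplectic form and $\eta\in{\rm Lie}\,T_\xi$. The closed form $\Omega'(X_\eta,-)$ vanishes at every point of $F$, so it is exact. Therefore ${\rm Lie}\,T_\xi\subset\ft_e(\Omega')$. Taking $\Omega'=\Omega$ shows that $\ft_e$ is a sum of Lie algebras of subtori. Exchanging the two forms gives $\ft_e(\Omega)=\ft_e(\Omega')$.
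\end{proof}

Thus a change of symplectic form can alter the polytope in Theorem \ref{main}, but never the vector space that multiplies it.

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, Parallelizability of proper actions, global $K$-slices and maximal compact subgroups, {\it Math. Ann.} 212 (1974).

\bibitem{AHP} C. Allday, V. Hauschild, V. Puppe, A non-fixed point theorem for Hamiltonian Lie group actions, {\it Trans. Amer. Math. Soc.} 354 (2002).

\bibitem{At} M.F. Atiyah, Convexity and commuting Hamiltonians, {\it Bull. London Math. Soc.} 14 (1982).

\bibitem{Au} L. Auslander, Simply transitive groups of affine motions, {\it Amer. J. Math.} 99 (1977).

\bibitem{Be} Y. Benoist, Actions symplectiques de groupes compacts, {\it Geom. Dedicata} 89 (2002).

\bibitem{BOR} P. Birtea, J.-P. Ortega, T.S. Ratiu, Metric convexity in the symplectic category, arXiv:math/0609491.

\bibitem{CDM} M. Condevaux, P. Dazord, P. Molino, G\'eom\'etrie du moment, {\it Travaux du S\'eminaire Sud-Rhodanien de G\'eom\'etrie} I, Lyon, 1988.

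\bibitem{CG} L. Corwin, F.P. Greenleaf, {\it Representations of nilpotent Lie groups and their applications}, Part I, Cambridge University Press, 1990.

\bibitem{Gi} A. Giacobbe, Convexity of multi-valued momentum map, arXiv:math/0004061.

\bibitem{GH} W.M. Goldman, M.W. Hirsch, Affine manifolds and orbits of algebraic groups, {\it Trans. Amer. Math. Soc.} 295 (1986).

\bibitem{GGK} V. Guillemin, V. Ginzburg, Y. Karshon, {\it Moment maps, cobordisms, and Hamiltonian group actions}, Amer. Math. Soc., 2002.

\bibitem{GS} V. Guillemin, S. Sternberg, Convexity properties of the moment mapping, {\it Invent. Math.} 67 (1982).

\bibitem{HK} R. Henigman, Y. Karshon, Symplectic torus actions with non-contractible orbits, arXiv:2607.21159.

\bibitem{HNP} J. Hilgert, K.-H. Neeb, W. Plank, Symplectic convexity theorems and coadjoint orbits, {\it Compositio Math.} 94 (1994).

\bibitem{Ho} G. Hochschild, {\it The structure of Lie groups}, Holden-Day, 1965.

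\bibitem{Ki} F. Kirwan, Convexity properties of the moment mapping III, {\it Invent. Math.} 77 (1984).

\bibitem{Kn} F. Knop, Convexity of Hamiltonian manifolds, {\it J. Lie Theory} 12 (2002); arXiv:math/0112144.

\bibitem{LM} A. Lichnerowicz, A. Medina, On Lie groups with left-invariant symplectic or K\"ahlerian structures, {\it Lett. Math. Phys.} 16 (1988).

\bibitem{Me} A. Medina, Structure of symplectic Lie groups and momentum map, arXiv:0907.0124.

\bibitem{Mo} G.D. Mostow, Fully reducible subgroups of algebraic groups, {\it Amer. J. Math.} 78 (1956).

\bibitem{Pl} R.S. Palais, On the existence of slices for actions of non-compact Lie groups, {\it Ann. of Math.} 73 (1961).

\bibitem{Pa} P.-E. Paradan, Quantization commutes with reduction in the non-compact setting: the case of holomorphic discrete series, arXiv:1201.5451.

\bibitem{Sj} R. Sjamaar, Convexity properties of the moment mapping re-examined, {\it Adv. Math.} 138 (1998).

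\bibitem{We} A. Weinstein, Poisson geometry of discrete series orbits, and momentum convexity for noncompact group actions, {\it Lett. Math. Phys.} 56 (2001); arXiv:math/0012035.

\end{thebibliography}

\end{document}
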